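\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\ab{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\eb{{\mathbf e}}
\def\fb{{\mathbf f}}
\def\gb{{\mathbf g}}
\def\Gc{{\mathcal G}}
\def\Jc{{\mathcal J}}
\def\Pc{{\mathcal P}}
\def\QP{{\mathcal Q}^{\rm (sym)}_{A_P}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Descents and centrally symmetric configurations]
{Descents and centrally symmetric\\ configurations of order polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hibi, Matsuda, Ohsugi and Shibata found a quadratic Gr\"obner basis with
squarefree initial monomials for the centrally symmetric configuration of an
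order polytope. A short proof of their theorem is given, in which the largest
poset ideals occurring in a standard monomial are read off from the descents
of its multidegree. A separate rounding argument shows that the associated
polytope is normal Gorenstein Fano.
\end{abstract}

\maketitle

\section*{Introduction}

Gorenstein Fano polytopes, also called reflexive polytopes, owe much of their
interest to toric geometry and mirror symmetry \cite{Batyrev}. Many normal
examples come from a construction of Ohsugi and Hibi \cite{central}. It
attaches to an integer matrix $A$ with $d$ rows and no zero column the
{\em centrally symmetric configuration}
\[
A^{\pm} =
\left[
\begin{array}{c|c|c}
{\mathbf 0} & A & -A \\
\hline
1 & 1 \cdots 1 & 1 \cdots 1
\end{array}
\right]
\]
and the polytope ${\mathcal Q}^{\rm (sym)}_{A} \subset \RR^d$, the convex hull
of the columns of $A$ and $-A$.

Fix a partially ordered set (poset) $P$ on $\{1, \ldots, d\}$. We write
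$\Jc(P)$ for the set of its {\em poset ideals}, that is, its downward closed
subsets, including $\emptyset$. For $I \in \Jc(P)$, put
$\rho(I) = \sum_{k \in I} \eb_k$, where $\eb_1, \ldots, \eb_d$ is the standard
basis of $\RR^d$. These vectors are the vertices of the {\em order polytope}
of $P$ \cite{Stanley}, and the nonzero ones form the columns of a matrix $A_P$.
Hibi, Matsuda, Ohsugi and Shibata \cite[Theorem 2.2]{HMOS} proved that an
explicit set of quadratic binomials is a reverse lexicographic Gr\"obner basis
of the toric ideal of $A_P^{\pm}$. Using unimodular triangulations, they
deduced that $\QP$ is a normal Gorenstein Fano polytope
\cite[Corollary 2.3]{HMOS}.

The difficulty is to show that distinct standard monomials have distinct
multidegrees. The simplest earlier proof that we know is that of Hibi and
Matsuda \cite[Theorem 2.1]{twin}. After a reduction by Hibi's theorem on
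distributive lattices \cite{Hibi}, it splits the multidegrees of two standard
monomials into four nonnegative vectors, and obtains a contradiction at the
last place, along a linear extension, where two of these vectors differ.

Our aim is to replace this comparison by a formula. If a standard monomial has
multidegree $\ab$, then the largest poset ideal on its positive side is
generated by the descents of $\ab$, and the largest on its negative side by the
descents of $-\ab$. This follows from one count in one monomial, and the
theorem then follows by cancelling common factors. No linear extension or
extremal index is needed, and neither is Hibi's theorem.

The ingredients have precedents. Maximal elements of the largest poset ideal,
and differences of exponents at comparable elements, appear in \cite{HMOS}.
The smallest member of a chain containing a given element is used in
\cite{twin}. Closest in spirit is the proof by Hibi, Matsuda and Tsuchiya
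\cite[Theorem 1.1]{orderchain} for a different configuration, an order polytope
paired with a chain polytope, where the sign of a single exponent plays the
role of a descent. We note also that \cite{twin}, like the related result of
Chappell, Friedl and Sanyal \cite[Theorem 5.2]{CFS}, allows two partial orders
with a common linear extension. Our argument takes advantage of the two orders
being the same, as they are in \cite{HMOS}.

Section 1 contains definitions and two elementary criteria. In Section 2 we
prove the theorem of \cite{HMOS} (Theorem \ref{Grobner}) and then, without
triangulations, its corollary (Corollary \ref{NGF}). In Section 3 the formula
is used to write down normal forms.

\section{Toric ideals and Fano polytopes}

The two lemmas of this section are of a familiar kind and do not involve
posets. Their proofs are included to keep the paper self-contained.

\medskip

\noindent
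{\bf a) Toric ideal}

Let $S$ be a polynomial ring over a field $K$, and let $\pi$ be a $K$-algebra
homomorphism from $S$ to a Laurent polynomial ring which sends each variable to
a Laurent monomial. Its kernel is called a {\em toric ideal}. Fix a monomial
order on $S$ and a finite set $\Gc$ of nonzero elements of $\ker \pi$. We call
a monomial {\em standard} if it is not divisible by the initial monomial of any
element of $\Gc$. Divisors of standard monomials are standard.

\begin{Lemma}[{see \cite[(0.1)]{root}}]
\label{standard}
If $\pi$ is injective on the set of standard monomials, then $\Gc$ is a
Gr\"obner basis of $\ker \pi$.
\end{Lemma}

\begin{proof}
On division by $\Gc$, an element of $\ker \pi$ leaves a remainder which lies in
$\ker \pi$ and is a linear combination of standard monomials. Distinct Laurent
monomials are linearly independent, so this remainder is zero.
\end{proof}

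\medskip

\noindent
{\bf b) Fano polytope}

Let $\Pc \subset \RR^d$ be a convex polytope with integer vertices and with the
origin in its interior. It is {\em normal} if, for every integer $N > 0$, each
integer point of $N\Pc$ is a sum of $N$ integer points of $\Pc$. It is
{\em Fano} if its interior contains no integer point other than the origin. It
is {\em Gorenstein Fano} if, in addition, the dual polytope
\[
\Pc^{\vee} = \{ \, \bb \in \RR^d \mid
\langle \bb, \ab \rangle \le 1 \mbox{ for all } \ab \in \Pc \, \}
\]
has integer vertices. For the connection between this last condition and
integer points of dilations, on which the next lemma is based, see
\cite{dual} and \cite{Royer}.

\begin{Lemma}
\label{Gorenstein}
Let $\Pc$ be as above. Assume that, for every real $r \ge 0$, each integer
point of $r\Pc$ is a sum of $\lfloor r \rfloor$ integer points of $\Pc$, the
empty sum being the origin. Then $\Pc$ is normal and Gorenstein Fano.
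\end{Lemma}

\begin{proof}
Integer values of $r$ give normality. Every interior point of $\Pc$ lies in
$r\Pc$ for some $0 \le r < 1$, so $\Pc$ is Fano.

Let $\bb$ be a vertex of $\Pc^{\vee}$, and let $C$ be the cone spanned by the
facet of $\Pc$ on which $\langle \bb, \cdot \rangle = 1$. If
$\ab \in C \cap \ZZ^d$ and $r = \langle \bb, \ab \rangle$, then $\ab \in r\Pc$.
The assumption gives $\langle \bb, \ab \rangle \le \lfloor r \rfloor$, so $r$
is an integer. Being $d$-dimensional, $C$ contains arbitrarily large balls, and
hence contains $\ab, \ab + \eb_1, \ldots, \ab + \eb_d$ for some
$\ab \in \ZZ^d$. Taking differences, we get $\bb \in \ZZ^d$.
\end{proof}

\section{Gr\"obner bases arising from order polytopes}

This section establishes two facts for an arbitrary finite poset $P$:
\begin{itemize}
\item
the quadratic binomials of \cite{HMOS} form a Gr\"obner basis
(Theorem \ref{Grobner});
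\item
the polytope $\QP$ is normal and Gorenstein Fano (Corollary \ref{NGF}).
\end{itemize}

We keep the notation of \cite{HMOS}. The polynomial ring $S_P$ over $K$ has a
variable $z$ and two variables $x_I$, $y_I$ for each nonempty $I \in \Jc(P)$,
and $x_\emptyset = y_\emptyset = z$. Writing
$T^{\ab} = t_1^{a_1} \cdots t_d^{a_d}$, define
$\pi : S_P \to K[s, t_1^{\pm 1}, \ldots, t_d^{\pm 1}]$ by
\[
\pi(x_I) = s\,T^{\rho(I)}, \qquad \pi(y_I) = s\,T^{-\rho(I)}
\qquad (I \in \Jc(P)).
\]
The toric ideal of $A_P^{\pm}$ is $I_{A_P^{\pm}} = \ker \pi$. Let $<_{\rm rev}$
be any reverse lexicographic order on $S_P$ such that $x_I <_{\rm rev} x_J$ and
$y_I <_{\rm rev} y_J$ whenever $I \subsetneq J$.

Let $\hat{P}$ be obtained from $P$ by adding a new greatest element $\hat{1}$,
and extend each $\ab \in \ZZ^d$ by $a_{\hat{1}} = 0$. We call $k \in P$ a
{\em descent} of $\ab$ if
\[
a_k > a_\ell \quad \mbox{for some } \ell \in \hat{P} \mbox{ with } \ell > k.
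\]
Let $D(\ab)$ be the smallest poset ideal of $P$ containing all descents of
$\ab$.

\begin{Example}
\label{example}
Take the poset of \cite[Example 2.1]{HMOS}, whose cover relations are $1 < 3$,
$2 < 3$, $2 < 4$ and $4 < 5$, and take $\ab = (1, 0, -1, 0, 0)$. The descents
of $\ab$ are $1$ and $2$, and the only descent of $-\ab$ is $3$. Thus
$D(\ab) = \{1, 2\}$ and $D(-\ab) = \{1, 2, 3\}$.
\end{Example}

\begin{Theorem}[{\cite[Theorem 2.2]{HMOS}}]
\label{Grobner}
Let $\Gc$ consist of the following binomials, where $I, J \in \Jc(P)${\rm :}
\begin{enumerate}
\item[{\rm (i)}]
$x_I x_J - x_{I \cup J} x_{I \cap J}$ and
$y_I y_J - y_{I \cup J} y_{I \cap J}$, for $I$ and $J$ incomparable{\rm ;}
\item[{\rm (ii)}]
$x_I y_J - x_{I \setminus \{k\}} y_{J \setminus \{k\}}$, for $k$ maximal both
in $I$ and in $J$.
\end{enumerate}
With respect to $<_{\rm rev}$, the first monomial of each binomial is its
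initial monomial, and $\Gc$ is a Gr\"obner basis of $I_{A_P^{\pm}}$. In
particular, the initial ideal is generated by squarefree quadratic monomials.
\end{Theorem}

\begin{proof}
The two monomials of each binomial have the same image under $\pi$. The second
contains a variable smaller than both variables of the first, so the first is
the initial monomial.

By (i), a standard monomial can be written as
\[
u = z^{\alpha} x_{I_1} \cdots x_{I_p} \, y_{J_1} \cdots y_{J_q}
\]
with nonempty poset ideals $I_1 \subseteq \cdots \subseteq I_p$ and
$J_1 \subseteq \cdots \subseteq J_q$. Put $I_0 = J_0 = \emptyset$ to cover the
cases $p = 0$ and $q = 0$, and let $\pi(u) = s^n T^{\ab}$. We claim that
\begin{equation}
\label{top}
I_p = D(\ab), \qquad J_q = D(-\ab).
\end{equation}

For $k < \ell$ in $\hat{P}$, a poset ideal of $P$ containing $\ell$ also
contains $k$. Hence
\begin{equation}
\label{count}
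a_k - a_\ell
= \# \{\, i \mid k \in I_i, \ \ell \notin I_i \,\}
- \# \{\, j \mid k \in J_j, \ \ell \notin J_j \,\}.
\end{equation}
In particular, every descent of $\ab$ lies in $I_p$. Conversely, let $k$ be a
maximal element of $I_p$. By (ii), $k$ is not a maximal element of any $J_j$.
So we can choose $\ell > k$ in the smallest $J_j$ containing $k$, taking
$\ell = \hat{1}$ if no $J_j$ contains $k$. Then the second count in
\eqref{count} is zero, and the first is positive because $\ell \notin I_p$.
Thus every maximal element of $I_p$ is a descent, and $I_p = D(\ab)$.
Exchanging $x$ and $y$ gives $J_q = D(-\ab)$.

Now let $u$ and $v$ be standard monomials with $\pi(u) = \pi(v)$. To prove
$u = v$, we may cancel their common factors and assume that they are
relatively prime, with image $s^n T^{\ab}$. By \eqref{top}, a nonempty $D(\ab)$
or $D(-\ab)$ would give a common factor $x_{D(\ab)}$ or $y_{D(-\ab)}$. So both
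are empty, and \eqref{top} shows that $u = z^n = v$. Lemma \ref{standard}
completes the proof.
\end{proof}

In \cite{HMOS} the next statement is derived from Theorem \ref{Grobner}. It
also has a direct proof, by the usual device of rounding down a monotone
function and cutting it into level sets.

\begin{Corollary}[{\cite[Corollary 2.3]{HMOS}}]
\label{NGF}
For every finite poset $P$, the polytope $\QP$ is normal and Gorenstein Fano.
\end{Corollary}

\begin{proof}
For $I = \{\, j \in P \mid j \le k \,\}$ we have
$\eb_k = \rho(I) - \rho(I \setminus \{k\})$. Hence $\QP$ contains all
$\pm \eb_k / 2$, and the origin is an interior point. It remains to check the
assumption of Lemma \ref{Gorenstein}.

An integer point of $r \QP$ has the form $\ab = \fb - \gb$, where $\fb$ and
$\gb$ are nonnegative combinations of the vectors $\rho(I)$ whose coefficient
sums $\lambda$ and $\mu$ satisfy $\lambda + \mu = r$. The coordinates $f_k$ and
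$g_k$ have the same fractional part, so
$\ab = \lfloor \fb \rfloor - \lfloor \gb \rfloor$, with rounding in each
coordinate. Since $0 \le f_k \le \lambda$ and $0 \le g_k \le \mu$, this reads
\[
\ab = \sum_{i=1}^{\lfloor \lambda \rfloor} \rho(\{\, k \mid f_k \ge i \,\})
- \sum_{j=1}^{\lfloor \mu \rfloor} \rho(\{\, k \mid g_k \ge j \,\}).
\]
These sets are poset ideals, because $f_k \ge f_\ell$ and $g_k \ge g_\ell$
whenever $k < \ell$ in $P$. There are
$\lfloor \lambda \rfloor + \lfloor \mu \rfloor \le \lfloor r \rfloor$ terms,
and adding copies of the origin makes their number exactly $\lfloor r \rfloor$.
\end{proof}

\section{The normal form of a monomial of $S_P$}

Dividing a monomial $w$ by $\Gc$ leaves the unique standard monomial with the
same image, its {\em normal form}. Formula \eqref{top} finds it without
carrying out the division.

\begin{Proposition}
\label{normalform}
Let $w \in S_P$ be a monomial with $\pi(w) = s^n T^{\ab}$. Define
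\[
\ab^{(0)} = \ab, \qquad
\ab^{(m+1)} = \ab^{(m)} - \rho(D(\ab^{(m)})) + \rho(D(-\ab^{(m)})).
\]
Then $\ab^{(m)} = {\mathbf 0}$ for $m \ge n$, and the normal form of $w$ is
\[
z^{\alpha}
\prod_{m \,:\, D(\ab^{(m)}) \neq \emptyset} x_{D(\ab^{(m)})}
\prod_{m \,:\, D(-\ab^{(m)}) \neq \emptyset} y_{D(-\ab^{(m)})},
\]
where $\alpha$ makes the total degree equal to $n$.
\end{Proposition}

\begin{proof}
Write the normal form $u$ of $w$ as in the proof of Theorem \ref{Grobner}. By
\eqref{top}, the passage from $\ab^{(0)}$ to $\ab^{(1)}$ corresponds to
dividing $u$ by $x_{I_p}$ if $p > 0$ and by $y_{J_q}$ if $q > 0$. The quotient
is standard, so the argument can be repeated. After at most $n$ steps only a
power of $z$ remains.
\end{proof}

\begin{Example}
With $P$ and $\ab$ as in Example \ref{example}, the monomial
$w = x_{\{1\}} x_{\{1,2,4,5\}} y_{P}$ has image $s^3 T^{\ab}$. Here
$\ab^{(1)} = \eb_1$, with $D(\eb_1) = \{1\}$ and $D(-\eb_1) = \emptyset$, and
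$\ab^{(2)} = {\mathbf 0}$. Hence the normal form of $w$ is
$x_{\{1\}} x_{\{1,2\}} y_{\{1,2,3\}}$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{Batyrev}
V.~V.~Batyrev,
Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric
varieties,
{\em J. Algebraic Geom.} {\bf 3} (1994), 493--535.

\bibitem{CFS}
T.~Chappell, T.~Friedl and R.~Sanyal,
Two double poset polytopes,
{\em SIAM J. Discrete Math.} {\bf 31} (2017), 2378--2413; arXiv:1606.04938.

\bibitem{Hibi}
T.~Hibi,
Distributive lattices, affine semigroup rings and algebras with straightening
laws, in {\em Commutative Algebra and Combinatorics},
Adv. Stud. Pure Math. {\bf 11}, North-Holland, Amsterdam, 1987, 93--109.

\bibitem{dual}
T.~Hibi,
Dual polytopes of rational convex polytopes,
{\em Combinatorica} {\bf 12} (1992), 237--240.

\bibitem{twin}
T.~Hibi and K.~Matsuda,
Quadratic Gr\"obner bases of twinned order polytopes,
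{\em European J. Combin.} {\bf 54} (2016), 187--192; arXiv:1505.04289.

\bibitem{HMOS}
T.~Hibi, K.~Matsuda, H.~Ohsugi and K.~Shibata,
Centrally symmetric configurations of order polytopes,
{\em J. Algebra} {\bf 443} (2015), 469--478; arXiv:1409.4386.

\bibitem{orderchain}
T.~Hibi, K.~Matsuda and A.~Tsuchiya,
Quadratic Gr\"obner bases arising from partially ordered sets,
{\em Math. Scand.} {\bf 121} (2017), 19--25; arXiv:1506.00802.

\bibitem{root}
H.~Ohsugi and T.~Hibi,
Quadratic initial ideals of root systems,
{\em Proc. Amer. Math. Soc.} {\bf 130} (2002), 1913--1922.

\bibitem{central}
H.~Ohsugi and T.~Hibi,
Centrally symmetric configurations of integer matrices,
{\em Nagoya Math. J.} {\bf 216} (2014), 153--170.

\bibitem{Royer}
T.~Royer,
Semi-reflexive polytopes, arXiv:1712.04381.

\bibitem{Stanley}
R.~P.~Stanley,
Two poset polytopes,
{\em Discrete Comput. Geom.} {\bf 1} (1986), 9--23.

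\end{thebibliography}

\end{document}
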